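# A short proof of strong almost reducibility for analytic and Gevrey quasi-periodic cocycles

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chavaudret proved that an analytic or Gevrey quasi-periodic cocycle which has a diophantine frequency and is close to a constant is almost reducible, with an arbitrarily small loss of width. We give a short self-contained proof. It treats all her groups and both regularity classes at once, by iterating one step whose estimates depend on one parameter. For every group, only the reducing map needs a doubled period. We also show that one estimate of the original statement is false if it is required for every size of the error, and we prove it in a corrected form.

## 1. Introduction

Let $G$ be a matrix group with Lie algebra $\mathcal G$, and let $\omega\in\mathbb R^d$ be diophantine. A map $B$ from $\mathbb T^d=\mathbb R^d/\mathbb Z^d$, or from $2\mathbb T^d=\mathbb R^d/2\mathbb Z^d$, to $\mathcal G$ generates a quasi-periodic cocycle through the equation

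$$\frac{d}{dt}X^t(\theta)=B(\theta+t\omega)X^t(\theta),\qquad X^0(\theta)=Id .$$

A $G$-valued map $Z$ *conjugates $B$ to $B'$* if $\partial_\omega Z=BZ-ZB'$, where $\partial_\omega$ is the derivative along $\omega$. The map $B$ is *reducible* if it can be conjugated to a constant. This may fail even for small perturbations of a constant [E92]. One then asks for *almost reducibility*: can $B$ be conjugated arbitrarily close to a reducible map? The answer is called *strong* when all the maps involved are analytic on one fixed strip.

Write $C^\omega_r$ for the maps which extend holomorphically to the strip $\max_j|\operatorname{Im}\theta_j|<r$, and $|f|_r$ for the supremum of the operator norm of $f$ on that strip. Throughout, $G$ is one of

$$GL(n,\mathbb C),\ GL(n,\mathbb R),\ SL(2,\mathbb C),\ SL(n,\mathbb R),\ Sp(n,\mathbb R),\ O(n),\ U(n),$$

where $n$ is the size of the matrices.

**Theorem 1.1.** *There are $b,c>0$, depending only on $n$, $d$ and the diophantine constants of $\omega$, with the following property. Let $0<r'<r\le\frac12$, $A\in\mathcal G$ and $F\in C^\omega_r(\mathbb T^d,\mathcal G)$ satisfy*

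$$|F|_r\le\epsilon_0:=c\left(\frac{r-r'}{1+\|A\|}\right)^{b}.$$

*Then for every $\epsilon\in(0,1]$ there are $Z_\epsilon\in C^\omega_{r'}(\mathbb T^d,G)$, $\bar A_\epsilon,\bar F_\epsilon\in C^\omega_{r'}(\mathbb T^d,\mathcal G)$, $\Psi_\epsilon\in C^\omega_{r'}(2\mathbb T^d,G)$ and $A_\epsilon\in\mathcal G$ such that*

$$\partial_\omega Z_\epsilon=(A+F)Z_\epsilon-Z_\epsilon(\bar A_\epsilon+\bar F_\epsilon)$$

*and:*

1. *$\partial_\omega\Psi_\epsilon=\bar A_\epsilon\Psi_\epsilon-\Psi_\epsilon A_\epsilon$.*
2. *$|\bar F_\epsilon|_{r'}\le\epsilon$.*
3. *$|\Psi_\epsilon^{\pm1}|_{r'}\le\epsilon^{-1/8}$ for all $\epsilon$ in a sequence tending to $0$, and for all $\epsilon\in(0,1]$ if $r'\le r/(257n)$. In every case $|\Psi_\epsilon^{\pm1}|_{r'}\le\epsilon^{-\sigma}$, with $\sigma=\frac1{16}+\frac{16nr'}{r-r'}$.*
4. *$|Z_\epsilon^{\pm1}-Id|_{r'}\le2\epsilon_0^{1/2}$.*

*If $G$ is $O(n)$ or $U(n)$, the term $\|A\|$ can be omitted from $\epsilon_0$.*

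This is the main theorem of Chavaudret [C, Theorem 1.1], with one correction and some improvements.

The correction concerns property 3. In [C] the bound $|\Psi_\epsilon|_{r'}\le\epsilon^{-1/8}$ is asserted for every $\epsilon$ and every $r'<r$. **We do not prove this, because it is false.** Proposition 4.2 gives counterexamples in $SL(2,\mathbb R)$, $SL(2,\mathbb C)$ and $U(2)$ whenever $d\ge2$ and $r'>r/2$. The argument of [C] chooses $k$ with $\epsilon_{k+1}\le\epsilon\le\epsilon_k$ and stops at a stage whose error is bounded by $\epsilon_k$. It thus yields properties 2 and 3 together along the sequence $(\epsilon_k)$, which is the form proved here for all $r'<r$. For $GL(n,\mathbb R)$ and $GL(n,\mathbb C)$, the bound on $\Psi_\epsilon$ alone can be met for every $\epsilon$ by multiplying $\Psi_\epsilon$ by a scalar.

As for the improvements, $\epsilon_0$ depends on $A$ only through $\|A\|$, and $Z_\epsilon,\bar A_\epsilon,\bar F_\epsilon$ are defined on $\mathbb T^d$ for every group. In [C] the latter is stated for $n=2$, $GL(n,\mathbb C)$ and $U(n)$.

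Two consequences are immediate. Along the sequence in property 3, $Z_\epsilon\Psi_\epsilon$ conjugates $A+F$ to a constant plus an error of norm at most $\epsilon^{3/4}$. Moreover $A+F-Z_\epsilon\bar F_\epsilon Z_\epsilon^{-1}$ is reducible by $Z_\epsilon\Psi_\epsilon$, so $A+F$ is a limit in $C^\omega_{r'}(\mathbb T^d,\mathcal G)$ of maps which are reducible on $2\mathbb T^d$. The Gevrey version of the theorem is Theorem 3.1. We do not revisit two side results of [C], on perturbations defined only on $2\mathbb T^d$ and on the size of $A_\epsilon$ for non-reducible $sl(2)$ cocycles.

Almost reducibility on shrinking strips is due to Eliasson [E92, E01], who built on the removal of resonances of Moser and Pöschel [MP]. Compact groups were studied by Krikorian [Kr] and Karaliolios [Ka]. After [C], Hou and You [HY, Lemma 3.1] showed that all the non-resonant terms of a perturbation can be eliminated at once, with no loss of width. The shortest proofs of strong almost reducibility known to us rest on their lemma and concern $SL(2,\mathbb R)$, where a step meets at most one resonance; see [CCYZ, LYZZ], and [Li] for Gevrey classes. The group $GL(n,\mathbb C)$, where no real or symplectic structure has to be preserved, is treated in [GYZ, WXYZ].

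The present proof borrows the following ideas.

- Resonances can be removed up to an order $RN$ by a map of degree about $N$. This is the central idea of [C].
- A twisted periodicity prevents repeated doubling of the period. This comes from [E01, C].
- Proposition 2.4 is a version of the lemma of [HY]; see also [CCYZ].
- Chains of resonant eigenvalues appear in [CCE], and subadditive Fourier weights are used systematically in [WY].

Everything we need is proved below.

### Outline of the proof and of the paper

Consider a reducible map whose reducing data have size at most $K$, and a perturbation smaller than a fixed power of $1/K$. Section 2 shows how to pass from $K$ to some $K'\ge e^K$, losing $1/K$ in width.

- The doubling of the period is recorded by commuting involutions $S_k\in G$ (§2.1).
- The resonances form a graph on the imaginary parts of the eigenvalues. Summing along paths gives one map $\Phi$ which removes them all. Taking an odd part makes $\Phi$ $G$-valued, for all seven groups (§2.2).
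- One contraction eliminates every term of order at most $RN$, except those which $\Phi$ turns into constants (§2.3).
- The only error left is a Fourier tail. It is so small that polynomial losses in $K$ need not be tracked (§2.4 and §2.5).

There is no distinction between resonant and non-resonant steps. Nor do we need the inner iteration of [C], its perturbation theory for eigenvalues, or its control of invariant decompositions from one step to the next. Section 3 obtains the Gevrey case by comparing two norms. The appendix contains a resolvent bound and the counterexample.

### Notation and standing assumption

For $m\in\frac12\mathbb Z^d$, let $|m|=\sum_j|m_j|$ and $e_m(\theta)=e^{2i\pi\langle m,\theta\rangle}$. We assume that, for some $\kappa\in(0,1)$ and $\tau>0$,

$$|\langle m,\omega\rangle|\ge\kappa|m|^{-\tau}\qquad\text{for all }m\in\mathbb Z^d\setminus\{0\}.$$

Fix $\beta\ge1$; the analytic case is $\beta=1$. For a matrix-valued map $f$ on $2\mathbb T^d$, put

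$$w(m)=\beta\sum_j|2\pi m_j|^{1/\beta},\qquad \|f\|_r=\sum_m\|\hat f(m)\|e^{rw(m)},\qquad f^L=\sum_{w(m)\le L}\hat f(m)e_m .$$

The weight $w$ is even and subadditive, with $w(m/2)\le w(m)$ and $|m|\le w(m)^\beta$. Hence $\|\cdot\|_r$ is a Banach algebra norm. Clearly

$$\|f-f^L\|_\rho\le e^{-(r-\rho)L}\|f\|_r\qquad(0\le\rho\le r).\tag{1}$$

If $f$ is $\mathcal G$-valued, so is $f^L$, being the convolution of $f$ with a real kernel.

A *constant* in an estimate depends only on $n,d,\kappa,\tau,\beta$. For $K\ge2$, the symbol $K^{O(1)}$ denotes a quantity bounded by $K$ to a constant power.

## 2. The analytic case

Sections 2.1 to 2.4 hold for every $\beta\ge1$.

### 2.1 Periodicity properties

**Definition.** A *frame* is a pair $(\Psi,A)$, with $A\in\mathcal G$ and $\Psi:2\mathbb T^d\to G$, such that $\Psi^{\pm1}$ are trigonometric polynomials and the matrices $S_k=\Psi(k)$ satisfy

$$\Psi(\theta+k)=\Psi(\theta)S_k,\qquad S_kA=AS_k\qquad(k\in\mathbb Z^d).$$

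It has *size at most $K$* if $\|\Psi^{\pm1}\|_1\le K$ and $\|A\|\le K$. The condition on $\|A\|$ is dropped when $G$ is compact.

For a frame we write $\bar A=(\partial_\omega\Psi+\Psi A)\Psi^{-1}$. This map is $\mathcal G$-valued and defined on $\mathbb T^d$, and $\Psi$ conjugates it to $A$.

Until the end of §2.4, fix $K\ge2$, $r\in(0,1]$ and a frame of size at most $K$. Let $\mathcal E$ be the real Banach Lie algebra of the maps $f:2\mathbb T^d\to\mathcal G$ with $\|f\|_r<\infty$ such that $\Psi f\Psi^{-1}$ is defined on $\mathbb T^d$. The last condition means that $f(\theta+k)=S_k^{-1}f(\theta)S_k$.

The map $k\mapsto S_k$ is a homomorphism, trivial on $2\mathbb Z^d$. So $\mathbb C^n$ is a direct sum of $A$-invariant spaces $E_s$, indexed by $s\in\frac12\mathbb Z^d/\mathbb Z^d$, on which $S_k$ is the scalar $e_s(k)=\pm1$. The projection onto $E_s$ is $Q_s=2^{-d}\sum_{k\in\{0,1\}^d}e_s(k)S_k$, and so $\|Q_s\|\le K$.

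For $y\in\mathbb R$ and $v=(y,s)$, let $E_v$ be the sum of the generalized eigenspaces of $A|_{E_s}$ whose eigenvalue has imaginary part $2\pi y$. Put $-v=(-y,s)$, and recall that $-s=s$. Let $V$ be the set of those $v$ for which $E_v$ or $E_{-v}$ is non-zero; it has at most $2n$ elements. Let $P_v$ be the projections of the splitting $\mathbb C^n=\bigoplus_{v\in V}E_v$. They commute with $A$ and with the $S_k$.

For $v=(y,s)$ and $v'=(y',s')$, we call $P_v\hat f(m)P_{v'}\,e_m$ the *block $(v,v',m)$* of $f$. The relation $f(\theta+k)=S_k^{-1}f(\theta)S_k$ says exactly that this block vanishes unless $m\in s-s'$.

**Lemma 2.1.** *If $h:V\to\frac12\mathbb Z^d$ is odd, then $\Phi=\sum_v e_{h(v)}P_v$ is $G$-valued.*

**Proof.** Each of our groups is defined by some of the conditions below; note that $SL(2,\mathbb C)=Sp(2,\mathbb C)$.

- If $G$ is real, then $\overline{E_v}=E_{-v}$. As $h$ is odd, $\Phi$ is real and has determinant $1$.
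- If $G\subset U(n)$, the $E_v$ are mutually orthogonal, so $\Phi$ is unitary.
- If $G$ preserves a bilinear symplectic form $\Omega$, then the $S_k$ preserve $\Omega$ and $A$ is antisymmetric for $\Omega$. Hence $\Omega(E_v,E_{v'})=0$ unless $v'=-v$. As $h$ is odd, $\Phi$ preserves $\Omega$. $\Box$

### 2.2 Removal of the resonances

Set $\eta=\frac{\kappa}{6n}(5nK^{4n+1})^{-\beta\tau}$, so that $1/\eta=K^{O(1)}$.

**Definition.** A *resonance of order $L$ from $v=(y,s)$ to $v'=(y',s')$* is an $m\in s-s'$ such that

$$w(m)\le L\qquad\text{and}\qquad|y-y'-\langle m,\omega\rangle|\le\eta .$$

In that case $-m$ is a resonance of order $L$ from $v'$ to $v$, and also from $-v$ to $-v'$.

**Lemma 2.2.** *Let $N_*,R\ge1$ satisfy $R^{2n}N_*\le K^{4n+1}$. There are $N\in[N_*,R^{2n-1}N_*]$ and an odd map $h:V\to\frac12\mathbb Z^d$ such that:*

*(a) every resonance of order $RN$ from $v$ to $v'$ equals $h(v)-h(v')$;*

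*(b) $w(h(v))\le4nN$ and $|\langle h(v),\omega\rangle|\le\|A\|+1$;*

*(c) the projections $P(\mu)=\sum_{h(v)=\mu}P_v$ have norm $K^{O(1)}$.*

**Proof.** Let $\Gamma_L$ be the graph on $V$ which joins two points when there is a resonance of order $L$ between them. It gains edges as $L$ grows, and it has between $1$ and $2n$ components. So for some $N=R^iN_*$ with $0\le i<2n$, the graphs $\Gamma_N$ and $\Gamma_{RN}$ have the same components.

The involution $v\mapsto-v$ permutes these components. Choose a root in each of them, giving opposite roots to two distinct opposite components. Let $(y_0,s_0)$ be the root of the component of $v=(y,s)$. Let $g(v)$ be the sum of the resonances along a simple path of $\Gamma_N$ from $v$ to that root. Then

$$g(v)\in s-s_0,\qquad w(g(v))\le2nN,\qquad|y-y_0-\langle g(v),\omega\rangle|\le2n\eta .$$

Define $h(v)=\frac12\big(g(v)-g(-v)\big)$, an odd function of $v$. The roots of $v$ and $-v$ are equal or opposite, so they have the same $s_0$. Thus $g(v)-g(-v)\in\mathbb Z^d$ and $h(v)\in\frac12\mathbb Z^d$. Property (b) follows from the bounds on $g$, since $|y|,|y_0|\le\|A\|/2\pi$.

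(a) Let $m$ be a resonance of order $RN$ from $v$ to $v'$. These two points have the same root, so $\ell=m-g(v)+g(v')$ satisfies

$$\ell\in\mathbb Z^d,\qquad w(\ell)\le5nRN\le5nK^{4n+1},\qquad|\langle\ell,\omega\rangle|\le5n\eta .$$

By the diophantine condition and the choice of $\eta$, we have $\ell=0$, that is, $m=g(v)-g(v')$. In the same way $-m=g(-v)-g(-v')$. Subtracting gives $m=h(v)-h(v')$.

(c) Apply (a) with $m=0$: two eigenvalues of $A|_{E_s}$ which carry different values of $h$ are more than $2\pi\eta$ apart. Take the union of the discs of radius $\eta$ centred at the eigenvalues of $A|_{E_s}$ where $h=\mu$. Its boundary $\gamma$ has length at most $2\pi n\eta$ and stays at distance at least $\eta$ from the spectrum of $A|_{E_s}$. By Lemma 4.1,

$$P(\mu)Q_s=\frac1{2i\pi}\oint_\gamma(z-A|_{E_s})^{-1}Q_s\,dz$$

has norm $K^{O(1)}$. When $G$ is compact, $A|_{E_s}$ is normal and no bound on $\|A\|$ is used. Now sum over $s$. $\Box$

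From now on $L=RN$, and $\Phi=\sum_\mu e_\mu P(\mu)$ is the $G$-valued map associated with $h$ by Lemma 2.1. The sum has at most $2n$ terms. Therefore $\Phi$ and the constant matrix $H=\Phi^{-1}\partial_\omega\Phi=\sum_\mu2i\pi\langle\mu,\omega\rangle P(\mu)\in\mathcal G$ satisfy

$$\|\Phi^{\pm1}\|_\rho\le K^{O(1)}e^{4nN\rho}\quad(\rho\ge0),\qquad\|H\|\le K^{O(1)}(1+\|A\|).\tag{2}$$

### 2.3 The homological equation

Call a triple $(v,v',m)$ *removable* if $m\in s-s'$, $w(m)\le L$ and $m\ne h(v)-h(v')$. For $f\in\mathcal E$, let $\Pi f$ be the sum of the removable blocks of $f$. Let $M(f)\in\mathcal G$ be the mean value of $\Phi^{-1}f^L\Phi$ on $2\mathbb T^d$.

The map $f\mapsto\Phi^{-1}f\Phi$ moves the block $(v,v',m)$ to the frequency $m-h(v)+h(v')$. Consequently

$$f^L-\Pi f=\Phi M(f)\Phi^{-1}=\sum_{\mu,\mu'}P(\mu)\,\widehat{f^L}(\mu-\mu')\,P(\mu')\,e_{\mu-\mu'}.\tag{3}$$

The first equality shows that $\Pi f$ is $\mathcal G$-valued, so $\Pi$ is a projection of $\mathcal E$. The second one and Lemma 2.2(c) show that $\Pi$ has norm $K^{O(1)}$. Evaluating at $\theta=0$ gives $\|M(f)\|\le K^{O(1)}\|f\|_r$.

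Let $DY=\partial_\omega Y-[A,Y]$.

**Lemma 2.3.** *There is a linear map $T:\mathcal E\to\Pi\mathcal E$ of norm $K^{O(1)}$ such that $DT=\Pi$.*

**Proof.** The operator $D$ preserves $\mathcal G$-valued maps and acts on each block separately. So it maps the finite-dimensional real space $\Pi\mathcal E$ into itself.

For $Y\in\Pi\mathcal E$, the coefficient $\hat Y(m)$ lies in the sum $W_m$ of the spaces $P_v\,gl(n,\mathbb C)P_{v'}$ with $(v,v',m)$ removable, and

$$\widehat{DY}(m)=\big(2i\pi\langle m,\omega\rangle-\operatorname{ad}A\big)\hat Y(m).$$

Each of these spaces is invariant under $\operatorname{ad}A$, whose eigenvalues on it have imaginary part $2\pi(y-y')$. By Lemma 2.2(a), a removable triple has $|y-y'-\langle m,\omega\rangle|>\eta$.

Apply Lemma 4.1 to $\operatorname{ad}A$ on $W_m$ with the Hilbert–Schmidt norm, for which it is skew-adjoint when $G$ is compact. This gives $\|\hat Y(m)\|\le K^{O(1)}\|\widehat{DY}(m)\|$, and hence $\|Y\|_r\le K^{O(1)}\|DY\|_r$. Thus $D$ is injective on $\Pi\mathcal E$, and therefore bijective. Take $T=D^{-1}\Pi$. $\Box$

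Let $\Lambda=K^{O(1)}$, with $\Lambda\ge1$, bound the norms of $\Pi$ and $T$.

**Proposition 2.4.** *Let $F\in\mathcal E$ satisfy $40\Lambda^2\|F\|_r\le1$. There is $U\in\mathcal E$, with $\|U\|_r\le2\|F\|_r$, such that $e^{TU}$ conjugates $A+F$ to $A+U-\Pi U$.*

**Proof.** Let $Y=TU$. Since $D$ is a derivation, $e^Y$ conjugates $A+F$ to

$$A+e^{-Y}Fe^Y-e^{-Y}D(e^Y)=A+e^{-\operatorname{ad}Y}F-\int_0^1e^{-t\operatorname{ad}Y}(DY)\,dt .$$

As $DY=\Pi U$, it is enough to find a fixed point of the map

$$\mathcal F(U)=e^{-\operatorname{ad}TU}F-\int_0^1\big(e^{-t\operatorname{ad}TU}-1\big)\Pi U\,dt,$$

which sends $\mathcal E$ to itself. Put $\delta=\|F\|_r$. On the ball $\|U\|_r\le2\delta$ we have $\|TU\|_r\le2\Lambda\delta\le\frac1{20}$. For $\|Y\|_r\le\frac1{20}$ and $0\le t\le1$, the map $Y\mapsto e^{-t\operatorname{ad}Y}$ is $4$-Lipschitz. So the Lipschitz constant of $\mathcal F$ on the ball is at most

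$$4\Lambda\delta+8\Lambda^2\delta+8\Lambda^2\delta\le\tfrac12 .$$

Since $\mathcal F(0)=F$, the map $\mathcal F$ is a contraction of the ball into itself. $\Box$

### 2.4 The inductive step

**Proposition 2.5.** *There is a constant $a\ge1$ with the following property. Let $K\ge2$ and $0<r\le1$, let $(\Psi,A)$ be a frame of size at most $K$, and let $\bar F:\mathbb T^d\to\mathcal G$ satisfy $\|\bar F\|_r\le K^{-a}$. Let $N_*,R\ge1$ satisfy $R^{2n}N_*\le K^{4n+1}$.*

*Then there are $N\in[N_*,R^{2n-1}N_*]$, a frame $(\Psi',A')$, and maps $Z:\mathbb T^d\to G$ and $\bar F':\mathbb T^d\to\mathcal G$ such that $Z$ conjugates $\bar A+\bar F$ to $\bar A'+\bar F'$ and:*

1. *$\|Z^{\pm1}-Id\|_r\le K^a\|\bar F\|_r$;*
2. *$\|\bar F'\|_\rho\le e^{-(r-\rho)RN}$ for $0\le\rho\le r$;*
3. *$\|\Psi'^{\pm1}\|_\rho\le K^ae^{4nN\rho}$ for $0\le\rho\le1$;*
4. *$\|A'\|\le K^a$ if $G$ is not compact.*

**Proof.** Take $N$, $L=RN$, $\Phi$ and $H$ from §2.2. The map $\Psi$ conjugates $\bar A+\bar F$ to $A+F$, where $F=\Psi^{-1}\bar F\Psi\in\mathcal E$ and $\|F\|_r\le K^2\|\bar F\|_r$. If $a$ is large enough, Proposition 2.4 applies. By (3), $e^{TU}$ conjugates $A+F$ to

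$$A+\Phi M(U)\Phi^{-1}+(U-U^L).$$

As $\Phi$ commutes with $A$, it conjugates this map to $A'+\Phi^{-1}(U-U^L)\Phi$, where

$$A'=A-H+M(U)\in\mathcal G .$$

Set

$$\Psi'=\Psi\Phi,\qquad Z=\exp\big(\Psi(TU)\Psi^{-1}\big),\qquad\bar F'=\Psi(U-U^L)\Psi^{-1}.$$

Then $Z=\Psi\,e^{TU}\,\Phi\,\Psi'^{-1}$ conjugates $\bar A+\bar F$ to $\bar A'+\bar F'$. The maps $Z$ and $\bar F'$ are defined on $\mathbb T^d$, because $TU$ and $U-U^L$ belong to $\mathcal E$.

Next we check that $(\Psi',A')$ is a frame. The map $\Phi$ is a homomorphism and commutes with the $S_k$, so $\Psi'(\theta+k)=\Psi'(\theta)\Psi'(k)$. By (3), $\Phi A'\Phi^{-1}=A-H+U^L-\Pi U$ belongs to $\mathcal E$. Hence $\Psi'A'\Psi'^{-1}$ is defined on $\mathbb T^d$, which means that $A'$ commutes with every $\Psi'(k)$.

Finally $\|U\|_r\le2K^2\|\bar F\|_r$. For $a$ large enough, property 1 follows from Lemma 2.3 and property 2 from (1). Properties 3 and 4 follow from (2) and the bound on $M(U)$. $\Box$

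### 2.5 Proof of the main theorem

Let $\beta=1$. Then $|e_m|_r=e^{rw(m)}$ and $\|\hat f(m)\|\le|f|_re^{-rw(m)}$. So there is a constant $C$ such that, for $0<\rho<r\le1$,

$$|f|_r\le\|f\|_r,\qquad\|f\|_\rho\le C(r-\rho)^{-2\beta d}|f|_r .\tag{4}$$

Nothing else about the norms $|\cdot|_r$ will be used. Proposition 2.5 remains true when $a$ is increased, so we may assume that $CK^{2\beta d}\le K^a$ for all $K\ge2$. Choose a constant $C_*\ge80na$ such that $K^a\le e^K$ for all $K\ge C_*$. Put

$$K_0=C_*\frac{1+\|A\|}{r-r'},\qquad\epsilon_0=K_0^{-17a},\qquad\delta_0=K_0^{-16a},\qquad r_0=\frac{r+r'}2,$$

omitting $\|A\|$ if $G$ is compact. By (4), $|F|_r\le\epsilon_0$ implies $\|F\|_{r_0}\le\delta_0$.

**Iteration.** We construct frames $(\Psi_j,A_j)$ of size at most $K_j$, and maps $\bar F_j:\mathbb T^d\to\mathcal G$, such that

$$\|\bar F_j\|_{r_j}\le\delta_j\le K_j^{-16a}.$$

Start with $(\Psi_0,A_0)=(Id,A)$ and $\bar F_0=F$. At stage $j$, apply Proposition 2.5 with $N_*=K_j$ and $R=K_j^2$. It provides $N_j\in[K_j,K_j^{4n-1}]$, a new frame, and a map $Z_j$ which conjugates $\bar A_j+\bar F_j$ to $\bar A_{j+1}+\bar F_{j+1}$. Put

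$$K_{j+1}=e^{5nN_j},\qquad r_{j+1}=r_j-\frac1{K_j},\qquad\delta_{j+1}=e^{-K_jN_j}=K_{j+1}^{-K_j/5n}.$$

Since $K_j^a\le e^{N_j}$, the new frame has size at most $K_{j+1}$. Property 2 of the proposition gives $\|\bar F_{j+1}\|_{r_{j+1}}\le\delta_{j+1}$. Also $\delta_{j+1}\le K_{j+1}^{-16a}$, because $K_j\ge80na$. Finally $K_{j+1}\ge2K_j$, so that

$$r_j-r'\ge r_0-r'-\frac2{K_0}\ge\frac{r-r'}4 .$$

The induction therefore continues for all $j$. As $\|Z_j^{\pm1}-Id\|_{r'}\le K_j^{-15a}$, we have

$$\|(Z_0\cdots Z_j)^{\pm1}-Id\|_{r'}\le\exp\big(2K_0^{-15a}\big)-1\le2\epsilon_0^{1/2}.\tag{5}$$

**Conclusion for $\epsilon=\delta_{j+1}$.** Take $Z_\epsilon=Z_0\cdots Z_j$, with the frame and the perturbation of stage $j+1$. Properties 1, 2 and 4 of the theorem hold by (4) and (5). Moreover

$$|\Psi_\epsilon^{\pm1}|_{r'}\le K_{j+1}=\epsilon^{-5n/K_j}\le\epsilon^{-1/16}.$$

The $\delta_{j+1}$ form the sequence of property 3. Along it, the exponent $5n/K_j$ even tends to $0$.

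**Conclusion for the other values of $\epsilon$.** If $\delta_0\le\epsilon\le1$, take $Z_\epsilon=\Psi_\epsilon=Id$, $\bar A_\epsilon=A_\epsilon=A$ and $\bar F_\epsilon=F$. Otherwise $\delta_{j+1}<\epsilon<\delta_j$ for some $j$. Perform the step at stage $j$ with $R=1$ and $N_*=|\log\epsilon|/(r_j-r')$ instead. This is allowed, since

$$1\le N_*\le\frac{4K_jN_j}{r-r'}\le K_j^{4n+1}.$$

Now $N=N_*$. The new perturbation satisfies $\|\bar F'\|_{r'}\le\epsilon$, and (5) holds with the new last factor. As $K_j^a\le\delta_j^{-1/16}\le\epsilon^{-1/16}$, we get

$$\|\Psi'^{\pm1}\|_{r'}\le K_j^a\,\epsilon^{-4nr'/(r_j-r')}\le\epsilon^{-\sigma}.$$

If $r'\le r/(257n)$, then $\sigma\le\frac18$. This proves Theorem 1.1. $\Box$

## 3. The Gevrey case

Let $\beta>1$. As in [C], let $C^{G,\beta}_r$ be the space of smooth maps with finite norm

$$|f|_{\beta,r}=\sum_{\alpha\in\mathbb N^d}\frac{r^{\beta|\alpha|}}{\alpha!^\beta}\sup_\theta\|\partial^\alpha f(\theta)\| .$$

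**Theorem 3.1.** *Theorem 1.1 holds with $C^{G,\beta}$ in place of $C^\omega$, and with the norms $|\cdot|_{\beta,r}$, $|\cdot|_{\beta,r'}$ in place of $|\cdot|_r$, $|\cdot|_{r'}$. The numbers $b$ and $c$ then also depend on $\beta$.*

**Proof.** It suffices to check (4) for these norms. With $x_j=r|2\pi m_j|^{1/\beta}$, we have $\beta\sum_jx_j=rw(m)$ and

$$|e_m|_{\beta,r}=\prod_{j=1}^d\sum_{k\ge0}\Big(\frac{x_j^k}{k!}\Big)^\beta\le e^{rw(m)}.$$

This gives the first inequality of (4).

For $0<\lambda<1$ and $x\ge0$, one has $e^{\lambda x}\le(1-\lambda)^{-1}\max_kx^k/k!$. Hence $|e_m|_{\beta,r}\ge(1-\lambda)^{\beta d}e^{\lambda rw(m)}$. Bounding the $m$-th Fourier coefficient of each $\partial^\alpha f$ by its supremum gives $\|\hat f(m)\|\,|e_m|_{\beta,r}\le|f|_{\beta,r}$. Choose $\lambda r=\frac{r+\rho}2$, so that $1-\lambda\ge\frac{r-\rho}2$. Then

$$\|f\|_\rho\le\Big(\frac2{r-\rho}\Big)^{\beta d}|f|_{\beta,r}\sum_me^{-(r-\rho)w(m)/2}\le C(r-\rho)^{-2\beta d}|f|_{\beta,r}.\qquad\Box$$

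## 4. Appendix

### 4.1 A resolvent bound

**Lemma 4.1.** *Let $B$ be an operator on a Hermitian space of dimension $p$, and let $z$ be at distance at least $\eta\in(0,1]$ from its spectrum. Then*

$$\|(z-B)^{-1}\|\le p\,\eta^{-p}(1+2\|B\|)^{p-1}.$$

*If $B$ is normal, then $\|(z-B)^{-1}\|\le\eta^{-1}$.*

**Proof.** In a suitable orthonormal basis, $B=\Delta+B_1$ with $\Delta$ diagonal and $B_1$ strictly upper triangular. Here $\|B_1\|\le2\|B\|$, and $B_1=0$ if $B$ is normal. Both bounds follow from

$$(z-B)^{-1}=\sum_{i=0}^{p-1}\big((z-\Delta)^{-1}B_1\big)^i(z-\Delta)^{-1}.\qquad\Box$$

### 4.2 The exponent $1/8$ cannot hold for every $\epsilon$

This section is not used in the proofs above. It shows that the restriction in property 3 cannot simply be dropped.

**Proposition 4.2.** *Let $G$ be $SL(2,\mathbb R)$, $SL(2,\mathbb C)$ or $U(2)$. Let $d\ge2$, $r/2<r'<r$ and $A=0$. For every $\epsilon_0\in(0,1)$ there are $F\in C^\omega_r(\mathbb T^d,\mathcal G)$ with $|F|_r\le\epsilon_0$, and $\epsilon\in(0,1)$, such that no maps on $2\mathbb T^d$ satisfy the conjugation equation and properties 1, 2 and 4 of Theorem 1.1 together with $|\Psi_\epsilon|_{r'}\le\epsilon^{-1/8}$.*

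**Proof.** We replace $SL(2,\mathbb R)$ by the unitarily conjugate group $SU(1,1)$. Since $d\ge2$, there are arbitrarily large $m\in\mathbb Z^d$ for which $\nu=\langle m,\omega\rangle$ satisfies $2\pi|\nu|\le\epsilon_0$. Put

$$\epsilon=\frac{\epsilon_0}2e^{-2\pi|m|r},\qquad F=\begin{pmatrix}i\pi\nu&\epsilon\,e_m\\ \pm\epsilon\,e_{-m}&-i\pi\nu\end{pmatrix},$$

with the sign $-$ for $U(2)$ and $+$ otherwise. Then $F$ is $\mathcal G$-valued and $|F|_r\le\epsilon_0$.

Suppose that the maps exist, and let $M=3\epsilon^{-1/8}$. Take a unit eigenvector $\xi$ of $A_\epsilon$, with eigenvalue $\lambda$. Put $u=Z_\epsilon\Psi_\epsilon\xi$ and $f=-Z_\epsilon\bar F_\epsilon\Psi_\epsilon\xi$. Then

$$\partial_\omega u+\lambda u-Fu=f,\qquad|u|_{r'}\le M,\qquad|f|_{r'}\le\epsilon M .$$

Also $\|u(0)\|\ge1/M$, because every element of $G$ has the same norm as its inverse.

For $k\in\frac12\mathbb Z^d$, let $p=\hat u_1(k+m)$, $q=\hat u_2(k)$ and $z=\lambda+2i\pi\langle k,\omega\rangle+i\pi\nu$. The equation for $u$ gives

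$$zp-\epsilon q=\hat f_1(k+m),\qquad zq\mp\epsilon p=\hat f_2(k).$$

Eliminating $z$, we find $\epsilon(\pm p^2-q^2)=q\hat f_1(k+m)-p\hat f_2(k)$. The decay of Fourier coefficients and the inequality $|k|+|k+m|\ge|m|$ now yield

$$|\pm p^2-q^2|\le2M^2e^{-2\pi|m|r'},\qquad|pq|\le M^2e^{-2\pi|m|r'}.$$

Hence $\max(|p|,|q|)^2\le3M^2e^{-2\pi|m|r'}$. As $k$ is arbitrary, every Fourier coefficient of $u_1$ and $u_2$ is at most $2Me^{-\pi|m|r'}$.

Use this bound for $|k|\le|m|/2$, and the bound $Me^{-2\pi|k|r'}$ for the other $k$. Summing the Fourier series at $\theta=0$ gives

$$1/M\le\|u(0)\|\le C'M|m|^de^{-\pi|m|r'},$$

where $C'$ depends only on $d$ and $r'$. But $M^2=9(2/\epsilon_0)^{1/4}e^{\pi|m|r/2}$ and $r'>r/2$. This is a contradiction when $|m|$ is large. $\Box$
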